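\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cQ{{\mathcal Q}}

\begin{document}

\title[A short proof of the Full Family Theorem]{A short proof of the Full Family Theorem for generalized interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marchese and Palmisano proved that a full family of generalized interval exchange transformations realizes the Rauzy path of any Keane interval exchange $T$, provided that the Rauzy class contains a cyclic permutation. We give a short proof, which works in every Rauzy class. We let Thurston's pull-back act on the compact convex set of all non-decreasing functions of the interval. It has a fixed point, which is strictly increasing because $T$ is minimal, and which embeds $T$ in a map of the family.
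\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Poincar\'e \cite{Poincare}, the orbits of a circle homeomorphism with irrational rotation number are ordered like those of a rotation. Moreover every rotation number occurs when a given homeomorphism is composed with all the rotations. Thus one real parameter is enough to produce all the irrational combinatorics.

For \emph{generalized interval exchange transformations} (GIETs), the models are the standard \emph{interval exchange transformations} (IETs), and the rotation number is replaced by the \emph{Rauzy path}, see \cite{Rauzy}, \cite{MMY}, \cite{YoccozClay}. Marchese and Palmisano \cite{MP1} introduced \emph{full families} of GIETs with $d$ branches, which depend on $d-1$ parameters. Their Full Family Theorem says that such a family realizes the Rauzy path of any Keane IET, if the Rauzy class contains a cyclic permutation. They asked whether this assumption is needed \cite[Remark 1.7]{MP1}. It is still present in their recent extension of the theorem to maps with flat pieces \cite{MP2}. In this paper we give a short proof of the theorem of \cite{MP1}, and the assumption disappears along the way.

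Realization theorems of this kind are known for multimodal interval maps \cite{MilnorThurston}, \cite{deMelovanStrien}, for Lorenz maps \cite{MartensdeMelo} and for multimodal circle maps \cite{Blaschke}. The usual tool is Thurston's pull-back map on finite configurations of points, infinite combinatorics being reached by approximation. The proof in \cite{MP1} follows this scheme. A finite Rauzy path is encoded by a periodic IET, the pull-back map is extended to the boundary of a simplex of configurations, and a case analysis shows that it permutes the faces cyclically. Brouwer's theorem then gives an interior fixed point. Finally, dynamical partitions and positivity of Rauzy matrices control the limit along longer and longer paths. A second approach, due to Fougeron and Ghazouani, is outlined in \cite[Remark 1.8]{MP1} and discussed in the introduction of \cite{MP2}. It realizes finite paths recursively, by showing that the renormalization of a full family is again full, and then needs the same passage to the limit. We know of no detailed account of it.

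Our proof uses neither finite paths nor renormalization of families. We pull back \emph{all} the points of the interval at once, using the Keane IET itself as the model. A configuration is then a non-decreasing function of $[0,1]$. With the topology of pointwise convergence these functions form a compact convex set, on which the pull-back is given by a single formula and is continuous. So it has a fixed point, and minimality shows that this fixed point collapses no interval. The only outside results used are the Schauder--Tychonoff theorem and the classical minimality of Keane IETs.

Several ingredients come from earlier work. The pull-back formula is Thurston's, in the form given to it for GIETs in \cite[\S~5.2]{MP1}. The observation that a collapse spreads along orbits is the one used for periodic models in \cite[\S~6]{MP1}. Pull-backs of homeomorphisms, with no finiteness condition on critical orbits, were proposed in \cite{BTVM} and \cite{Milnor}, where the question is the convergence of the iteration. The Schauder--Tychonoff theorem is used in a similar spirit to construct automorphic measures for circle maps, see \cite{DouadyYoccoz}, \cite{Automorphic}.

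\subsection{Statement of results}

Let $\cA$ be an alphabet with $d\geq2$ letters. A \emph{combinatorial datum} $\pi=(\pi_t,\pi_b)$ consists of two bijections $\cA\to\{1,\dots,d\}$, that is of two orders on $\cA$. It is \emph{admissible} if there is no $k$ with $1\leq k<d$ such that the two orders have the same set of first $k$ letters.

Let $I=[0,a)$. A GIET $f:I\to I$ with datum $\pi$ is given by two partitions of $I$ into non-empty intervals
$$
I^\epsilon_\alpha(f)=\big[u^\epsilon_\alpha(f),w^\epsilon_\alpha(f)\big),
\qquad \alpha\in\cA,\quad \epsilon\in\{t,b\},
$$
arranged from left to right in the order $\pi_\epsilon$, and by increasing homeomorphisms from each $I^t_\alpha(f)$ onto $I^b_\alpha(f)$. It is an IET if these homeomorphisms are translations. The set of all such GIETs is $\cG(\pi,I)$. The points $u^t_\alpha(f)$ are the \emph{critical points} of $f$, and their images $u^b_\alpha(f)$ are its \emph{critical values}. We write $J^\epsilon_\alpha(f)$ for the closure of $I^\epsilon_\alpha(f)$, and
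$$
f_\alpha:J^t_\alpha(f)\to J^b_\alpha(f)
$$
for the continuous extension of $f|_{I^t_\alpha(f)}$.

A \emph{branch} is an increasing homeomorphism between two compact subintervals of $[0,1]$, where the two intervals are allowed to be both single points. Let $\cB$ be the space of branches, with the Hausdorff distance between graphs. Let $\Delta$ be the open simplex of vectors $\tau\in\RR^\cA$ with positive entries of sum $1$, and let $\overline\Delta$ be its closure.

\begin{definition}\label{DefFull}
A family $(f_\tau)_{\tau\in\Delta}$ in $\cG(\pi,[0,1))$ is a \emph{full family} over $\pi$ if the following holds for every $\alpha\in\cA$.
\begin{enumerate}
\item The branch $f_{\tau,\alpha}:=(f_\tau)_\alpha\in\cB$ depends continuously on $\tau\in\Delta$.
\item The interval $I^b_\alpha(f_\tau)$ has length $\tau_\alpha$.
\item The map $\tau\mapsto f_{\tau,\alpha}$ has a continuous extension $\overline\Delta\to\cB$.
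\end{enumerate}
\end{definition}

This covers all full families in the sense of \cite[Definition 1.2]{MP1}. Points (1) and (2) restate the first two conditions given there. The third condition there asks for a continuous extension to a space of \emph{degenerations}. A degeneration has one component for each letter, which is either a point or the closed graph of a branch of a GIET, and the distance is the sum of the Hausdorff distances between components. So that condition implies Point (3).

The Rauzy path $\gamma(f,\infty)$ and Keane IETs are defined in \S~\ref{SecRauzy}.

\begin{theorem}[Full Family Theorem]\label{ThmMain}
Let $\pi$ be any admissible combinatorial datum and let $(f_\tau)_{\tau\in\Delta}$ be a full family over $\pi$. For every Keane IET $T\in\cG(\pi,[0,1))$ there is $\tau\in\Delta$ such that $f_\tau$ is infinitely renormalizable and
$$
\gamma(f_\tau,\infty)=\gamma(T,\infty).
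$$
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.5]{MP1}, without the assumption that the Rauzy class of $\pi$ contains a datum $\pi'$ for which $\pi'_b\circ(\pi'_t)^{-1}$ is a $d$-cycle. We do not decide whether every Rauzy class contains such a datum, and we do not treat the maps with flat pieces of \cite{MP2}.
\end{remark}

\subsection{Contents of this paper}

In \S~\ref{SecRauzy} we recall Rauzy induction and check that an increasing embedding of one GIET in another preserves the Rauzy path. In \S~\ref{SecProof} we deduce Theorem~\ref{ThmMain} from Theorem~\ref{ThmEmbedding}, which provides such an embedding. In \S~\ref{SecThurston} we define the Thurston map on non-decreasing functions. In \S~\ref{SecFixed} we show that it has a strictly increasing fixed point, which proves Theorem~\ref{ThmEmbedding}.

\section{Rauzy induction on GIETs}\label{SecRauzy}

\subsection{The Rauzy map}

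Let $\pi$ be admissible, let $\alpha_t$ and $\alpha_b$ be the last letters for $\pi_t$ and $\pi_b$, and let $f\in\cG(\pi,I)$. The \emph{Rauzy map} $\cQ$ is defined at $f$ when $u^t_{\alpha_t}(f)\neq u^b_{\alpha_b}(f)$. Then $\cQ f$ is the first return map of $f$ to $[0,c(f))$, where
$$
c(f):=\max\big\{u^t_{\alpha_t}(f),u^b_{\alpha_b}(f)\big\}.
$$
It is a GIET over $\cA$, with admissible datum, labelled as follows.
\begin{description}
\item[Top case] $u^t_{\alpha_t}(f)<u^b_{\alpha_b}(f)$. The \emph{winner} is $\alpha_t$. The new datum is obtained by moving $\alpha_b$ just after $\alpha_t$ in the order $\pi_b$. The critical points are unchanged.
\item[Bottom case] $u^t_{\alpha_t}(f)>u^b_{\alpha_b}(f)$. The \emph{winner} is $\alpha_b$. The new datum is obtained by moving $\alpha_t$ just after $\alpha_b$ in the order $\pi_t$. We have $u^t_{\alpha_t}(\cQ f)=f^{-1}\big(u^t_{\alpha_t}(f)\big)$, and the other critical points are unchanged.
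\end{description}
The \emph{arrow} of $f$ is the datum $\pi$ together with the case which occurs. If $\cQ^rf$ is defined for all $r\geq0$, the sequence of the arrows of these maps is the \emph{Rauzy path} $\gamma(f,\infty)$. If moreover every letter wins infinitely often, $f$ is \emph{infinitely renormalizable}. A \emph{Keane IET} is an infinitely renormalizable IET.

We use one classical fact. A Keane IET has no connections \cite[Corollary 4, p.~40]{YoccozCollege}, so that Keane's theorem \cite{Keane} applies to it (see also \cite{YoccozClay}).

\begin{theorem}[Keane]\label{ThmKeane}
A Keane IET is \emph{minimal}, that is all its forward orbits are dense.
\end{theorem}

\subsection{Embeddings}

\begin{definition}
Let $f\in\cG(\pi,I)$ and $f'\in\cG(\pi,I')$. An \emph{embedding} of $f$ in $f'$ is a strictly increasing map $g:I\to I'$, not necessarily continuous, such that
$$
g\circ f=f'\circ g
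\qquad\text{and}\qquad
g\big(u^t_\alpha(f)\big)=u^t_\alpha(f')\quad\text{for all }\alpha\in\cA.
$$
\end{definition}

\begin{lemma}\label{LemRauzy}
Let $\pi$ be admissible and let $g$ be an embedding of $f$ in $f'$. If $\cQ f$ is defined, then so is $\cQ f'$, the arrows of $f$ and $f'$ are equal, and $g$ restricts to an embedding of $\cQ f$ in $\cQ f'$.
\end{lemma}

\begin{proof}
Since $u^b_\alpha(f)=f(u^t_\alpha(f))$, we also have $g(u^b_\alpha(f))=u^b_\alpha(f')$. As $g$ is strictly increasing, $f$ and $f'$ are in the same case, and $g(c(f))=c(f')$. Hence $f^n(x)<c(f)$ if and only if $(f')^n(g(x))<c(f')$, so that $g\circ\cQ f=\cQ f'\circ g$ on $[0,c(f))$. Finally $g\circ f^{-1}=(f')^{-1}\circ g$, so in both cases $g$ sends $u^t_\alpha(\cQ f)$ to $u^t_\alpha(\cQ f')$ for every $\alpha$.
\end{proof}

\section{Proof of the Full Family Theorem}\label{SecProof}

The following statement, which does not involve renormalization, is proved in \S~\ref{SecThurston} and \S~\ref{SecFixed}.

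\begin{theorem}\label{ThmEmbedding}
Let $(f_\tau)_{\tau\in\Delta}$ be a full family over $\pi$ and let $T\in\cG(\pi,[0,1))$ be a minimal IET. Then $T$ embeds in $f_\tau$ for some $\tau\in\Delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Theorems~\ref{ThmKeane} and~\ref{ThmEmbedding}, $T$ embeds in some $f_\tau$ with $\tau\in\Delta$. By Lemma~\ref{LemRauzy} and induction on $r$, every $\cQ^rf_\tau$ is defined and has the same arrow as $\cQ^rT$. Thus the two Rauzy paths are equal. In particular every letter wins infinitely often for $f_\tau$.
\end{proof}

\section{The Thurston map}\label{SecThurston}

From now on the full family and the IET $T$ of Theorem~\ref{ThmEmbedding} are fixed.

\subsection{The family on the closed simplex}

For $\tau\in\overline\Delta$ we write $f_{\tau,\alpha}:J^t_\alpha(\tau)\to J^b_\alpha(\tau)$ for the branch given by Point (3) of Definition~\ref{DefFull}. We say that $d$ compact intervals, possibly reduced to points, \emph{tile} $[0,1]$ in a given order if the first starts at $0$, each of the others starts where the previous one ends, and the last ends at $1$.

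\begin{lemma}\label{LemClosed}
The following holds.
\begin{enumerate}
\item For $\tau\in\overline\Delta$ and $\epsilon\in\{t,b\}$, the intervals $J^\epsilon_\alpha(\tau)$ tile $[0,1]$ in the order $\pi_\epsilon$. Moreover $J^b_\alpha(\tau)$ has length $\tau_\alpha$.
\item For $\alpha\in\cA$, the map $(\tau,y)\mapsto f_{\tau,\alpha}^{-1}(y)$ is continuous on $\{(\tau,y):\tau\in\overline\Delta,\ y\in J^b_\alpha(\tau)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endpoints of $J^\epsilon_\alpha(\tau)$ are the extreme values of one coordinate on the graph of $f_{\tau,\alpha}$, so they are continuous in $\tau$. Point (1) consists of identities between these endpoints which hold on $\Delta$, and hence on $\overline\Delta$.

For Point (2), let $(\tau_n,y_n)\to(\tau,y)$ in the given set, and let $x$ be a limit point of the sequence $f_{\tau_n,\alpha}^{-1}(y_n)\in[0,1]$. By Hausdorff convergence, $(x,y)$ lies on the graph of $f_{\tau,\alpha}$. Thus $x=f_{\tau,\alpha}^{-1}(y)$.
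\end{proof}

\subsection{Definition of the Thurston map}

Our space of configurations is
$$
\cH:=\big\{g:[0,1]\to[0,1]\ \text{ non-decreasing, with } g(0)=0 \text{ and } g(1)=1\big\},
$$
with the topology of pointwise convergence. No continuity is required of $g$. The set $\cH$ is convex and closed in the product $[0,1]^{[0,1]}$, so it is a non-empty compact convex subset of the locally convex space $\RR^{[0,1]}$.

For $g\in\cH$ define $\tau(g)\in\overline\Delta$ by
\begin{equation}\label{EqTau}
\tau(g)_\alpha:=g\big(w^b_\alpha(T)\big)-g\big(u^b_\alpha(T)\big).
\end{equation}
The intervals $[g(u^b_\alpha(T)),g(w^b_\alpha(T))]$ tile $[0,1]$ in the order $\pi_b$ and have lengths $\tau(g)_\alpha$. So Point (1) of Lemma~\ref{LemClosed} gives
\begin{equation}\label{EqBottom}
J^b_\alpha\big(\tau(g)\big)=\big[g(u^b_\alpha(T)),g(w^b_\alpha(T))\big].
\end{equation}
The \emph{Thurston map} $\Theta$ is defined by
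\begin{equation}\label{EqTheta}
(\Theta g)(x):=f_{\tau(g),\alpha}^{-1}\big(g(T_\alpha x)\big)
\qquad\text{for }\alpha\in\cA\text{ and }x\in J^t_\alpha(T).
\end{equation}

\begin{proposition}\label{PropTheta}
Equation~\eqref{EqTheta} defines a continuous map $\Theta:\cH\to\cH$. For every $g\in\cH$ and $\alpha\in\cA$, the function $\Theta g$ sends the left and right endpoints of $J^t_\alpha(T)$ respectively to those of $J^t_\alpha(\tau(g))$.
\end{proposition}

\begin{proof}
By Equation~\eqref{EqBottom}, $g\circ T_\alpha$ is a non-decreasing map from $J^t_\alpha(T)$ to $J^b_\alpha(\tau(g))$ which respects left and right endpoints. So the right-hand side of Equation~\eqref{EqTheta} is a non-decreasing map from $J^t_\alpha(T)$ to $J^t_\alpha(\tau(g))$ which respects them too. Both the intervals $J^t_\alpha(T)$ and the intervals $J^t_\alpha(\tau(g))$ tile $[0,1]$ in the order $\pi_t$. Therefore these $d$ maps agree at common endpoints, and together they form an element of $\cH$.

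For continuity, fix $x\in[0,1]$ and $\alpha$ with $x\in J^t_\alpha(T)$. The pair $\big(\tau(g),g(T_\alpha x)\big)$ is a linear function of finitely many values of $g$, so it is continuous in $g$. By Point (2) of Lemma~\ref{LemClosed}, so is $(\Theta g)(x)$.
\end{proof}

\section{Fixed points of the Thurston map}\label{SecFixed}

\subsection{Existence}

The Schauder--Tychonoff theorem \cite{Tychonoff} states that a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. By Proposition~\ref{PropTheta} there is thus $g\in\cH$ with $\Theta g=g$. Setting $\tau:=\tau(g)$, we have
\begin{equation}\label{EqFixed}
g\circ T_\alpha=f_{\tau,\alpha}\circ g\quad\text{on }J^t_\alpha(T),\qquad\text{for all }\alpha\in\cA.
\end{equation}

\begin{remark}
Brouwer's theorem is enough here. Let $S\subset[0,1]$ be a finite set containing $0$ and $1$. The elements of $\cH$ which are affine between consecutive points of $S$ form a simplex. The map $\Theta$, followed by affine interpolation at the points of $S$, sends this simplex continuously to itself, and so it has a fixed point. Hence the closed set $K_S:=\{g\in\cH:\Theta g=g\text{ on }S\}$ is not empty. Since $K_S\cap K_{S'}=K_{S\cup S'}$ and $\cH$ is compact, the sets $K_S$ have a common point.
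\end{remark}

\subsection{Non-degeneracy}

\begin{lemma}\label{LemStrict}
The fixed point $g$ is strictly increasing.
\end{lemma}

\begin{proof}
Call $x\in[0,1)$ a \emph{right growth point} if $g(y)>g(x)$ for all $y>x$, and call $x\in(0,1]$ a \emph{left growth point} if $g(y)<g(x)$ for all $y<x$. Near a point of neither kind $g$ is constant. Since $[0,1]$ is connected and $g(0)\neq g(1)$, there is a growth point $x$. It is enough to show that growth points are dense, because $g(a)<g(b)$ as soon as $(a,b)$ contains one.

Suppose that $x$ is a right growth point, with $x\in I^t_\alpha(T)$. For $y>x$ close to $x$, Equation~\eqref{EqFixed} and the injectivity of $f_{\tau,\alpha}$ give $g(T_\alpha y)>g(T_\alpha x)$. So $Tx$ is a right growth point. By induction the same holds for the whole forward orbit of $x$, which is dense.

Suppose that $x$ is a left growth point. Let $T_-:(0,1]\to(0,1]$ be the map equal to $T_\alpha$ on each interval $(u^t_\alpha(T),w^t_\alpha(T)]$. The same argument, with $y<x$, shows that the forward orbit of $x$ under $T_-$ consists of left growth points. This orbit is dense too. Indeed $T_-$ has no periodic point, since the points just to the left of one would be periodic for $T$. So the orbit meets each of the $d$ points $w^t_\alpha(T)$ at most once, and from some time on it is an orbit of $T$.
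\end{proof}

\subsection{Proof of Theorem~\ref{ThmEmbedding}}

By Lemma~\ref{LemStrict} and Equation~\eqref{EqTau}, all entries of $\tau=\tau(g)$ are positive. So $\tau\in\Delta$, and the $f_{\tau,\alpha}$ are the branches of the GIET $f_\tau$. By Proposition~\ref{PropTheta}, the function $g=\Theta g$ sends $u^t_\alpha(T)$ to $u^t_\alpha(f_\tau)$ and $w^t_\alpha(T)$ to $w^t_\alpha(f_\tau)$. Being strictly increasing, it maps the right-open interval $I^t_\alpha(T)$ into $I^t_\alpha(f_\tau)$. Equation~\eqref{EqFixed} then reads $g\circ T=f_\tau\circ g$ on $[0,1)$. Thus the restriction of $g$ to $[0,1)$ is an embedding of $T$ in $f_\tau$. This proves Theorem~\ref{ThmEmbedding}, and with it Theorem~\ref{ThmMain}. \qed

\begin{remark}
The fixed point also gives the semi-conjugacy. Set $h(y):=\sup\{x:g(x)\leq y\}$ for $y\in[0,1]$. This map is non-decreasing and $h\circ g=\mathrm{id}$, so it is surjective and continuous. For $y\in J^\epsilon_\alpha(f_\tau)$ the supremum can be taken over $x\in J^\epsilon_\alpha(T)$. Hence Equation~\eqref{EqFixed} gives $h\circ f_{\tau,\alpha}=T_\alpha\circ h$ on $J^t_\alpha(f_\tau)$ for every $\alpha$.
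\end{remark}

\end{document}
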